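\documentclass[a4paper,UKenglish,numberwithinsect]{lipics}
\usepackage{amsmath,amssymb,tikz}
\def\G{\mathcal{G}}

\title{On the Size of Temporal Connectivity Certificates: A Short Proof of the Quadratic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Size of Temporal Connectivity Certificates}

\begin{document}
\maketitle

\begin{abstract}
Axiotis and Fotakis (ICALP 2016) proved that a temporal graph with one label per edge may need a quadratic number of its edges to remain temporally connected. We give a short, self-contained proof of their theorem. Our graph is built from the translates of one path, two matchings and two stars. It has exactly as many vertices and edges as the original, satisfies the same bound on the number of removable edges, and has lifetime at most $n+4$, instead of $7n/2$, on $3n$ vertices. Breaking ties between its labels gives the lower bound for strict temporal paths and distinct labels as well.
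\end{abstract}

\section{Introduction}
\label{s:intro}

In many communication and transportation networks, a link can be used only at certain times, and a route is useful only if it meets its links in chronological order. A basic question about such a network is how many links must be kept so that every node can still reach every other. Without time constraints, a spanning tree is enough. With them, the answer can be quadratic in the number of nodes. In this work, we give a simple explanation of this fact.

\smallskip\noindent{\bf Temporal Graphs and Temporal Connectivity.}
In a \emph{simple temporal graph}, each undirected edge carries one time label. A path is \emph{temporal} if its labels never decrease, and the graph is \emph{connected} if such a path leads from each vertex to each other vertex. A connected spanning subgraph is called a \emph{connectivity certificate}, or a \emph{temporal spanner}. We write $c(N)$ for the largest number of edges in a minimum certificate, over all simple connected temporal graphs on $N$ vertices.

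\smallskip\noindent{\bf Previous Work and Motivation.}
Kempe, Kleinberg and Kumar \cite{KKK02} obtained $c(N)=\Omega(N\log N)$ from the hypercube and asked for the true order of $c(N)$. Akrida et al.\ \cite{AGMS17} proved the same bound for strict paths and distinct labels. Axiotis and Fotakis \cite[Theorem~3.1]{AF16} settled the question by showing that $c(N)=\Theta(N^2)$. Their theorem led to the search for graph classes that do have sparse certificates. For temporal cliques, Casteigts et al.\ \cite{CPS21} found certificates with $O(N\log N)$ edges, and Baligacs \cite{Bal26} recently reduced this to $O(N)$.

The idea of \cite{AF16} is easy to state. One takes linearly many long edge-disjoint paths, gives label $i$ to the $i$-th one, and makes it the only connection for some pair of vertices. The difficulty is to connect all other pairs without creating a bypass. In \cite{AF16}, this is done by two further layers of vertices with finely tuned fractional labels, and the verification of connectivity alone has fourteen cases.

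\smallskip\noindent{\bf Contribution.}
In Section~\ref{s:lower}, we prove \cite[Theorem~3.1]{AF16} with all its parameters and a smaller bound on the lifetime (Theorem~\ref{th:lower}). The proof uses no earlier result. Three choices remove most of the original analysis.

First, we slide a path along the integers, rather than rotate it in a clique. Each copy then starts at a vertex that no earlier copy uses and ends at a vertex that no later copy uses. So the dense part itself confines a traveller between these two vertices to a single label. Second, the forced paths join consecutive members of one sequence of terminals $c_1,\ldots,c_n$. They provide all connections from lower to higher indices, and a star with decreasing labels provides exactly the connections from higher to lower indices. Third, we connect the non-terminals by edges whose labels are too early or too late for any path between terminals. These edges cannot create a bypass, so they need no further analysis.

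Connectivity now takes three short cases, and the absence of a bypass takes one cut argument. The same graph also serves for strict paths and distinct labels (Corollary~\ref{cor:strict}).

\smallskip\noindent{\bf Comparison to Previous Work.}
The plan of forcing one path per label is due to Axiotis and Fotakis, and a star with decreasing labels already occurs inside their interconnecting layer. Two hubs with extreme labels appear in their reduction from Label Cover \cite[Section~5.2]{AF16}, and similar early and late routers appear in the hardness proof of Casteigts et al.\ \cite{CDMZ26}. Our base path extends the classical graceful labeling of a path \cite{Rosa67}, whose rotations form Walecki's decomposition of the clique, as used in \cite{AF16}. What we add is the sliding arrangement with shared terminals, which lets these ingredients be combined without interfering with each other.

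Casteigts, Corsini and Sarkar \cite[Section~4.2]{CCS24} extend the theorem to graphs in which adjacent edges have different labels. They modify the graph of \cite{AF16} and rely on that paper for the full construction. Christiann et al.\ \cite{CSS24} look for the densest minimal labelings. They mainly allow many labels per edge, but also report single-label graphs denser than those of \cite{AF16}. We do not try to optimize the density.

\section{The Model and Preliminaries}
\label{s:prelim}

We write $[k]=\{1,\ldots,k\}$. A \emph{simple temporal graph} $\G$ with \emph{lifetime} $L$ is an undirected graph, without loops or parallel edges, in which each edge has one label from $[L]$. Only the order of the labels matters, so any $L$ consecutive integers may be used instead.

\smallskip\noindent{\bf Temporal Connectivity.}
A walk is \emph{temporal} if its sequence of labels is non-decreasing, and \emph{strict} if this sequence is increasing. A \emph{path} is a walk without repeated vertices. We say that $u$ \emph{reaches} $v$ if there is a temporal path from $u$ to $v$. Cutting the closed subwalks out of a (strict) temporal walk leaves a (strict) temporal path, so it suffices to exhibit a walk. The graph $\G$ is \emph{connected} if each vertex reaches all others, and \emph{strictly connected} if it does so by strict paths.

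\section{A Quadratic Lower Bound for Temporal Connectivity Certificates}
\label{s:lower}

In this section, we construct a connected temporal graph in which $n-1$ edge-disjoint paths, with $n/2$ edges each, belong to every connectivity certificate.

\begin{theorem}\label{th:lower}
Let $n\geq 2$ be even. Some simple connected temporal graph on $3n$ vertices, with $n(n+9)/2-3$ edges and lifetime at most $n+4\leq 7n/2$, becomes disconnected whenever $5n$ of its edges are deleted.
\end{theorem}

\begin{proof}
If $n\leq 6$, take any connected static graph with the required numbers of vertices and edges, and give all edges label $1$. Deleting $5n$ edges, if there are that many, leaves $n(n-1)/2-3<3n-1$ edges, too few for a spanning tree. So let $n\geq 8$, and put $\ell=n/2-2\geq 2$.

\smallskip\noindent\emph{The Paths.}
Call $|x-y|$ the \emph{length} of an edge between integers $x$ and $y$. List the numbers $0,\ldots,\ell-1$ in the zigzag order $0,\ell-1,1,\ell-2,\ldots$\,. Let $P_0$ be the path that starts at $n-1$ and then runs through this list backwards, ending at $0$. Its first edge has length at least $n-\ell>\ell$, and the others have lengths $1,2,\ldots,\ell-1$. Thus $P_0$ has $\ell$ edges, all of different lengths.

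For $i\in[n-1]$, obtain $P_i$ by adding $i$ to every vertex of $P_0$. It runs from its largest vertex $s_i=i+n-1$ to its smallest vertex $t_i=i$. These paths have three properties.
\begin{description}
\item[(P1)] They are edge-disjoint. Indeed, the length of an edge determines which edge of $P_0$ it is a translate of, and its position then determines $i$.
\item[(P2)] If $s_i$ lies on $P_j$, then $j\geq i$, since $s_i\leq s_j$. If $t_i$ lies on $P_j$, then $j\leq i$, since $t_j\leq t_i$.
\item[(P3)] $P_i$ and $P_{i+1}$ share the vertex $w_i=i+\ell-1$, since $P_0$ contains $\ell-1$ and $\ell-2$.
\end{description}

\smallskip\noindent\emph{The Construction.}
The $3n$ vertices of $\G$ are the \emph{core} $[2n-2]$, which contains $P_1,\ldots,P_{n-1}$, the \emph{terminals} $c_1,\ldots,c_n$, and two \emph{hubs} $p$ and $q$. The edges are as follows (see also Figure~\ref{fig:constr}).
\begin{center}
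\begin{tabular}{llc}
\hline
Edges & Range & Label\\
\hline
$\{p,v\}$ & $v$ in the core, or $v=q$ & $-1$\\
\emph{entry edges} $\{c_i,s_i\}$ & $i\in[n-1]$ & $0$\\
the edges of $P_i$ & $i\in[n-1]$ & $i$\\
$\{p,c_i\}$ & $i\in[n]$ & $n+1-i$\\
\emph{exit edges} $\{t_i,c_{i+1}\}$ & $i\in[n-1]$ & $n+1$\\
$\{q,v\}$ & $v$ in the core & $n+2$\\
\hline
\end{tabular}
\end{center}
By (P1), each edge has one label, and the lifetime is $n+4$. Let $R_i$ be the temporal path $c_i,P_i,c_{i+1}$. The paths $R_1,\ldots,R_{n-1}$ are edge-disjoint and have $\ell+2=n/2$ edges each. The remaining edges are those at the hubs, and there are $(2n-1)+n+(2n-2)=5n-3$ of them. The total is $n(n-1)/2+5n-3=n(n+9)/2-3$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.75cm,y=1cm,
  v/.style={draw,rounded corners,fill=white,minimum height=5.5mm,minimum width=6mm,font=\small},
  l/.style={font=\footnotesize,fill=white,inner sep=1.5pt}]
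\node[v,very thick] (c) at (0,0) {$c_i$};
\node[v] (a1) at (1,0) {$i+11$};
\node[v] (a2) at (2,0) {$i+2$};
\node[v] (a3) at (3,0) {$i+1$};
\node[v] (a4) at (4,0) {$i+3$};
\node[v] (a5) at (5,0) {$i$};
\node[v,very thick] (d) at (6,0) {$c_{i+1}$};
\node[v] (p) at (3,1.7) {$p$};
\node[v] (q) at (3,-1.5) {$q$};
\foreach \k in {1,2,4,5} {\draw[dashed] (p)--(a\k); \draw[dashed] (q)--(a\k);}
\draw[dashed] (p)--node[l]{$-1$}(a3);
\draw[dashed] (q)--node[l]{$14$}(a3);
\draw (c) to[bend left=15] node[l]{$13-i$} (p);
\draw (p) to[bend left=15] node[l]{$12-i$} (d);
\draw[very thick] (c)--node[l,below=2pt]{$0$}(a1);
\draw[very thick] (a1)--node[l,below=2pt]{$i$}(a2);
\draw[very thick] (a2)--node[l,below=2pt]{$i$}(a3);
\draw[very thick] (a3)--node[l,below=2pt]{$i$}(a4);
\draw[very thick] (a4)--node[l,below=2pt]{$i$}(a5);
\draw[very thick] (a5)--node[l,below=2pt]{$13$}(d);
\end{tikzpicture}
\caption{The path $R_i$ (thick) and its edges to the hubs for $n=12$, where $P_0=(11,2,1,3,0)$. No temporal path between terminals can use a dashed edge. The edge $\{p,q\}$ is not drawn.}
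\label{fig:constr}
\end{figure}

\smallskip\noindent\emph{Main Claims.}
We show that $\G$ is connected and that $R_i$ is the only temporal path from $c_i$ to $c_{i+1}$. This proves the theorem, because any set of $5n$ edges contains an edge of some $R_i$.

\smallskip\noindent\emph{The Graph is Connected.}
\begin{enumerate}
\item The hub $p$ is adjacent to all other vertices, and every other non-terminal is joined to $p$ with the smallest label. So every non-terminal reaches all vertices.
\item A terminal $c_i$ reaches $p$ and, through $p$, every $c_j$ with $j<i$. For $j>i$, it takes its entry edge, moves along $P_i,P_{i+1},\ldots,P_{j-1}$ to $t_{j-1}$, changing paths at the vertices given by (P3), and takes the exit edge to $c_j$.
\item Every terminal reaches $t_{n-1}$ by time $n+1$: the terminal $c_n$ by its exit edge, and the others on their way to $c_n$ in case~2. From there, it reaches $q$ and the whole core at time $n+2$.
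\end{enumerate}

\smallskip\noindent\emph{The Path $R_i$ is Unique.}
Let $\pi$ be a temporal path from $c_i$ to $c_{i+1}$. All labels at terminals lie between $0$ and $n+1$, and hence so do all labels of $\pi$. Among the edges with such labels, only the entry and exit edges leave the set $X=\{p,c_1,\ldots,c_n\}$, and none is incident to $q$. The entry edges form a matching and are the only edges with label $0$, so an entry edge can only be the first edge of $\pi$. Likewise, the exit edges form a matching and are the only edges with label $n+1$, so an exit edge can only be the last edge of $\pi$.

The only path from $c_i$ to $c_{i+1}$ inside $X$ is $c_i,p,c_{i+1}$, and its labels decrease. So $\pi$ must leave $X$ and return. Therefore, it consists of the entry edge $\{c_i,s_i\}$, a path in the core from $s_i$ to $t_i$, and the exit edge $\{t_i,c_{i+1}\}$. By (P2), the path in the core starts with a label at least $i$ and ends with a label at most $i$. Hence all its labels equal $i$, so it is $P_i$, and $\pi=R_i$.
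\end{proof}

For $n\geq 8$, every connectivity certificate of $\G$ thus has at least $n(n-1)/2$ edges, and an inclusion-minimal one is a minimally connected temporal graph of quadratic size. Both claims hold, with the same proofs, if we enlarge the core by up to five vertices joined only to the hubs, with labels $-1$ and $n+2$. Hence $c(N)\geq N^2/18-O(N)$ for all $N$, and $c(N)=\Theta(N^2)$. In Appendix~\ref{s:app:strict}, we break the ties between the labels of $\G$ and obtain the following.

\begin{corollary}\label{cor:strict}
For every even $n\geq 10$, the edges of $\G$ can be given pairwise distinct labels so that the resulting graph is strictly connected, and becomes disconnected whenever $5n$ of its edges are deleted.
\end{corollary}

\appendix
\section{Strict Temporal Paths: The Proof of Corollary~\ref{cor:strict}}
\label{s:app:strict}

Sort the edges of $\G$ by label, breaking ties in any way that obeys three rules: $\{p,q\}$ is last among the edges with label $-1$; the edges of each $P_i$ appear in their order from $s_i$ to $t_i$; and $\{t_{n-1},q\}$ is first among the edges with label $n+2$. Relabel each edge by its position in this order. A temporal path for the new labels is also temporal for the old ones. So deleting an edge of $R_i$ still prevents $c_i$ from reaching $c_{i+1}$, and it remains to revisit the three cases of connectivity.

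\begin{enumerate}
\item The walks from non-terminals are strict, except possibly those between two core vertices $u$ and $v$. For these, we use $u,p,q,v$, which is strict by the first rule.
\item The walk $c_i,p,c_j$, for $j<i$, was already strict. For $j>i$, by the second rule, it suffices that each $P_k$ is traversed forwards. This is clear for the first path, which is entered at $s_i$, and for the last, which is left at $t_{j-1}$. Any other $P_k$ is traversed from $w_{k-1}=k+\ell-2$ to $w_k=k+\ell-1$. The last two vertices of $P_k$ are $w_k$ and $k$, and $w_{k-1}\neq k$ because $\ell\geq 3$. So $w_{k-1}$ precedes $w_k$ on $P_k$.
\item Every terminal reaches $t_{n-1}$ by a strict walk that ends before all edges with old label $n+2$. Its continuation to $q$ and to any other core vertex is strict by the third rule. \qed
\end{enumerate}

\end{document}
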